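\documentclass[prd,aps,preprint,tightenlines,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts}
\newcommand{\nn}{\nonumber}
\newcommand{\qt}{\tilde q_\perp}
\newcommand{\vqt}{\vec{\tilde q}_\perp}
\newcommand{\T}{\mathbf{T}}
\newcommand{\Li}{\mathrm{Li}_2}

\begin{document}
\title{Soft Gluon Resummation in Higgs Boson Plus Two Jet Production\\
without Non-Global Logarithms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total transverse momentum of a Higgs boson and two jets has been resummed at
next-to-leading logarithmic accuracy, apart from the non-global logarithms of that order.
We show that these logarithms are absent to all orders if the transverse momentum of each
standard anti-$k_T$ jet is multiplied by $1-m_J^2/(R^2P_{J\perp}^2)$. The radiation at the
jet boundary is then described by the soft function of $e^+e^-$ thrust. For vector boson
fusion in the structure function approximation, we resum the logarithms of the total
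transverse momentum and of the jet radius $R$ at N$^3$LL$'$ accuracy, with every factor
known to three loops. For gluon fusion we reach NNLL accuracy with full color and $R$
dependence, neglecting Glauber exchange. The unmodified total transverse momentum is
obtained at N$^3$LL and NNLL, respectively, for narrow jets of small mass.
\end{abstract}

\maketitle

{\it Introduction.}
The couplings of the Higgs boson~\cite{Higgs} to gluons and to weak gauge bosons can both be
measured at the Large Hadron Collider (LHC) in the reaction
\begin{equation}
A(P)+B(\bar P)\to H(P_H)+Jet(P_{J1})+Jet(P_{J2})+X\ ,
\end{equation}
provided that its gluon fusion (GF) and vector boson fusion (VBF) components are separated.
The two mechanisms radiate differently, so they have different distributions in
$\vec q_\perp=\vec P_{H\perp}+\vec P_{J1\perp}+\vec P_{J2\perp}$. The VBF signal lies at small
$q_\perp$, where large logarithms have to be resummed. Sun, Yuan and Yuan~\cite{SYY} did this
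at next-to-leading logarithmic (NLL) accuracy, using transverse momentum dependent (TMD)
factorization~\cite{CSS} and its extension to jets~\cite{SYYjets}.

Further progress meets an obstacle. Radiation changes $q_\perp$ only when it lands outside the
jets. This produces non-global logarithms~\cite{DS}, which already enter at NLL and are not
contained in Ref.~\cite{SYY}. For a boson and one jet they were included in Ref.~\cite{CSW};
see also Ref.~\cite{BGHR}. They can be avoided in planar processes by measuring the momentum
normal to the scattering plane, with winner-take-all axes~\cite{WTA} or energy
correlators~\cite{TEEC}, but Higgs boson plus two jet events are not planar. The
winner-take-all version of $q_\perp$ does extend to non-planar processes~\cite{Fu1}. It has been
resummed for dijets at next-to-next-to-leading logarithmic (NNLL) accuracy~\cite{Fu2}, and the
two-loop wide-angle soft function for dijets is now known~\cite{Fu3}. That variable still has
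non-global logarithms of the jet radius $R$, of which the leading ones were summed. For a
central jet veto in Higgs boson plus two jet events, the leading non-global and super-leading
logarithms were recently resummed~\cite{BecherVBF}.

In this work we remove the non-global logarithms of both $q_\perp$ and $R$. We use ordinary
anti-$k_T$ jets~\cite{antikt} with four-momentum recombination. Let jet $j=1,2$ have mass $m_j$
and transverse momentum $p_j\vec e_j$, where $\vec e_j$ is a unit vector. We define
\begin{equation}
\vqt=\vec P_{H\perp}+\sum_{j}\Big(1-\frac{m_j^2}{R^2p_j^2}\Big)\vec P_{Jj\perp}
=\vec q_\perp-\sum_j\tau_j\vec e_j\ ,\qquad \tau_j=\frac{m_j^2}{R^2p_j}\ .
\label{def}
\end{equation}
The coefficient of $m_j^2$ is chosen so that a soft particle at the edge of a narrow jet
contributes equally from either side. We resum $\qt$ at N$^3$LL$'$ for VBF, two logarithmic
orders beyond Ref.~\cite{SYY}, and at NNLL for GF. We know of no earlier resummation beyond
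NNLL for a non-planar jet process.

The construction draws on two known ideas. Combinations of the form $E-\beta m^2/E$ were
introduced for jet finding~\cite{Georgi}, and a related measure underlies the XCone
algorithm~\cite{XCone}. Studies of the jet mass with a veto showed that a narrow cone can be
boosted into a hemisphere, and that non-global logarithms are small when the two measurements
are correlated~\cite{KSSZ,CHL,KPSTW}. Equation~(\ref{def}) builds that correlation exactly into
a single transverse momentum variable.

{\it TMD factorization.}
We first state the resummation formulas and their ingredients, and then derive them. Let $y_j$
and $\phi_j$ be the jet rapidities and azimuths, and let $\Delta\in[0,\pi]$ be the azimuthal
separation of the jets. We work at leading power in $\qt/Q$, where $Q\sim p_j\sim m_H$, and
require
\begin{equation}
|y_1-y_2|>2R\ ,\qquad \Delta<\pi-2R\ .\label{domain}
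\end{equation}
The first condition keeps the cones apart. The second places them in a common transverse
half-plane. With $d\Phi=dy_Hdy_1dy_2\,d^2\vec P_{J1\perp}d^2\vec P_{J2\perp}$, the cross section is
\begin{equation}
\frac{d\sigma}{d\Phi\,d^2\vqt}=\sum_{\rm channels}\left[\int\frac{d^2\vec b}{(2\pi)^2}
e^{-i\vqt\cdot\vec b}\,W(\vec b)+Y\right],
\end{equation}
where $Y$ is the power suppressed remainder, to be taken from a fixed order calculation. The
incoming partons $a,b$ have squared invariant mass $s=x_ax_bS$, with $S=(P+\bar P)^2$ and
\begin{equation}
x_{a,b}=\Big(\sqrt{m_H^2+P_{H\perp}^2}\,e^{\pm y_H}+p_1e^{\pm y_1}+p_2e^{\pm y_2}\Big)/\sqrt S\ .
\end{equation}
From here on we use their center of mass frame, with $n_{a,b}=(1,\vec 0,\pm1)$ and
$n_j=(\cosh y_j,\vec e_j,\sinh y_j)$. We denote the azimuth of $\vec b$ by $\psi$, and set
$b_0=2e^{-\gamma_E}$ and
\begin{equation}
\mu_b=\frac{b_0}{b}\,,\quad \mu_c=R\mu_b\,,\quad \mu_j=R\sqrt{p_j\mu_b}\,,\quad
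z(\phi)=2i\cos(\psi-\phi)+0^+,\quad z_j=z(\phi_j)\ .
\end{equation}

For VBF we adopt the structure function approximation~\cite{HVW}, in which the two hadrons
interact through independent copies of QCD. Jet 1 lies on the quark line of $a$ and jet 2 on that
of $b$, and the channel sum includes both assignments of the observed jets. With boson
virtualities $-Q_j^2$ and Born cross section $H^{(0)}$, the all order result is
\begin{eqnarray}
W^{\rm VBF}&=&H^{(0)}\,x_aF_a(x_a,b,\mu_b,\zeta_1)\,x_bF_b(x_b,b,\mu_b,\zeta_2)\,
S_\perp(b,\mu_b,\mu_b)\nn\\
&&\times\,(1+\delta)\prod_{j=1,2}|{\cal C}(Q_j^2,\mu_b)|^2\,{\cal J}_j\ ,\qquad
\sqrt{\zeta_j}=\frac{Q_j^2}{p_jz_j}\ .\label{WVBF}
\end{eqnarray}
For a general color configuration, and in particular for every GF channel, it is
\begin{equation}
W=x_aF_a(x_a,b,\mu_b,s)\,x_bF_b(x_b,b,\mu_b,s)\,
{\rm Tr}\big[\mathbf V\,\mathbf H(\mu_H)\,\mathbf V^\dagger\,\mathbf S\big]\,
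{\cal J}_1{\cal J}_2\ .\label{WGF}
\end{equation}
Each jet contributes the factor
\begin{eqnarray}
{\cal J}_j&=&\widetilde J_j(-\ln z_j,\mu_j)\,\widetilde S_j(-\ln z_j,\mu_c)\,
z_j^{-\eta_j}\,e^{-S^{\rm Sud}_j}\ ,\label{calJ}\\
\eta_j&=&2\int_{\mu_b}^{\mu_j}\frac{d\mu}{\mu}\Gamma_j
+4\int_{\mu_c}^{\mu_b}\frac{d\mu}{\mu}\Gamma_j\ ,\label{eta}\\
S_j^{\rm Sud}&=&\int_{\mu_c}^{\mu_b}\frac{d\mu}{\mu}
\Big[4\Gamma_j\ln\frac{\mu}{\mu_c}+2\gamma_j^S\Big]
-\int_{\mu_b}^{\mu_j}\frac{d\mu}{\mu}
\Big[4\Gamma_j\ln\frac{\mu_j}{\mu}+2\gamma_j^J\Big]\ .\label{sud}
\end{eqnarray}
The term $\delta$ is suppressed by $R^2$ and is computed below.

The other factors in Eq.~(\ref{WVBF}) are standard $\overline{\rm MS}$ quantities. ${\cal C}$ is
the space-like quark form factor; for $Z$ exchange its flavor singlet terms are understood.
$S_\perp(b,\mu,\nu)$ is the Drell-Yan TMD soft function with the exponential
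regulator~\cite{LNZ}. $F$ is the TMD parton distribution in the Collins scheme~\cite{CSS},
\begin{equation}
F(x,b,\mu_b,\zeta)=(\sqrt\zeta/\mu_b)^{K}\,[{\cal I}\otimes f](x,\mu_b)\ ,
\end{equation}
where $f$ is the collinear distribution, ${\cal I}$ is the matching coefficient, and
$K=K(b,\mu_b)=O(\alpha_s^2)$ is the Collins-Soper kernel. The last two factors are Laplace
transforms,
\begin{eqnarray}
\widetilde J(L,\mu)&=&\int_0^\infty dM^2e^{-\sigma M^2}J(M^2,\mu)\ ,\qquad
L=-\ln(e^{\gamma_E}\sigma\mu^2)\ ,\nn\\
\widetilde S(L,\mu)&=&\int_0^\infty dt\,e^{-\sigma t}S_T(t,\mu)\ ,\qquad
L=-\ln(e^{\gamma_E}\sigma\mu)\ .\label{laplace}
\end{eqnarray}
Here $J$ is the inclusive jet function. The thrust soft function $S_T$ is the distribution of
$t=\sum_k\min(k^+,k^-)$ radiated by two back-to-back light-like Wilson lines~\cite{BS}. These
functions obey~\cite{CSS,LNZ,BS}
\begin{align}
\frac{d\ln|{\cal C}|^2}{d\ln\mu}&=2\Gamma\ln\frac{Q_j^2}{\mu^2}+4\gamma\ ,&
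\frac{d\ln F}{d\ln\mu}&=\Gamma\ln\frac{\mu^2}{\zeta}-2\gamma\ ,\nn\\
\frac{d\ln S_\perp}{d\ln\mu}&=4\Gamma\ln\frac{\mu}{\nu}+2\gamma^S\ ,&
\frac{d\ln F}{d\ln\sqrt\zeta}&=\frac12\frac{d\ln S_\perp}{d\ln\nu}=K\ ,\nn\\
\frac{d\ln\widetilde J}{d\ln\mu}&=-2\Gamma L-2\gamma^J\ ,&
\frac{d\ln\widetilde S}{d\ln\mu}&=4\Gamma L-2\gamma^S\ ,\label{RG}
\end{align}
with $\gamma^S=2\gamma-2\gamma^J$. For a parton with Casimir $C_i$, the cusp anomalous dimension
is $\Gamma_i=C_i\gamma_c$ through three loops, with $\gamma_c=\alpha_s/\pi+\dots$. In units of
$\alpha_s/4\pi$, the one-loop terms are $\gamma_q=\gamma^J_q=-3C_F$,
$\gamma_g=\gamma_g^J=-\beta_0=-(11C_A-2n_f)/3$, and
\begin{align}
\widetilde J_q^{(1)}&=C_F\Big(2L^2-3L+7-\frac{2\pi^2}{3}\Big)\ ,\qquad
\widetilde S_j^{(1)}=-C_j(8L^2+\pi^2)\ ,\nn\\
\widetilde J_g^{(1)}&=C_A\Big(2L^2+\frac{67}{9}-\frac{2\pi^2}{3}\Big)-\beta_0L-\frac{10}{9}n_f\ .
\label{oneloop}
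\end{align}

N$^k$LL accuracy means control of all terms of $\ln W$ with $n$ powers of $\alpha_s$ and at least
$n+1-k$ logarithms. We count $\ln(Qb)$ and, at leading power in $R$, also $\ln R$. A prime adds
the constant terms of order $\alpha_s^k$. The three-loop results for ${\cal C}$~\cite{FF},
${\cal I}$~\cite{TMD3}, $S_\perp$ and $K$~\cite{LZ}, $\widetilde J_q$~\cite{Jet3} and
$\widetilde S_q$~\cite{Soft3} are published, together with their anomalous dimensions. So are the
three-loop splitting functions~\cite{MVV} and the four-loop cusp anomalous dimension and beta
function~\cite{four}. With these inputs Eq.~(\ref{WVBF}) has N$^3$LL$'$ accuracy, up to the
$O(\alpha_s^2R^2)$ part of $\delta$.

In Eq.~(\ref{WGF}), $\mathbf H\propto|{\cal M}\rangle\langle{\cal M}|$ is built from the
$\overline{\rm MS}$ subtracted amplitudes at $\mu_H\sim Q$, and its trace at tree level is the Born
cross section. For GF in the heavy top quark limit it is known at one loop~\cite{H4}. The TMD
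distribution of an incoming gluon is a tensor, whose indices are contracted with those of
$\mathbf H$~\cite{CG}. Through NNLL the evolution matrix is~\cite{dipole}
\begin{equation}
\mathbf V=\exp\Big\{-\int_{\mu_b}^{\mu_H}\frac{d\mu}{\mu}
\Big[\gamma_c\sum_{i<l}\T_i\cdot\T_l\ln\frac{\mu^2}{-s_{il}-i0}+\sum_i\gamma_i\Big]\Big\}\ .
\label{V}
\end{equation}
The indices run over $a,b,1,2$, and $\T_i$ are the color generators. The invariant $s_{il}$ is
twice the scalar product of the two parton momenta, with a minus sign if exactly one is incoming.
No path ordering is needed, since $\sum_{i<l}\T_i\cdot\T_l=-\frac12\sum_iC_i$ is a number. The
last NNLL ingredient is the one-loop soft matrix,
\begin{eqnarray}
\mathbf S&=&1-\frac{\alpha_s(\mu_b)}{4\pi}\Big\{\frac{\pi^2}{6}(C_1+C_2)
+4\,\T_1\cdot\T_2\big[\Li(w)+\ln w\ln(1-w)\big]\Big\}+\delta\mathbf S\ ,\label{S}\\
\delta\mathbf S&=&\frac{\alpha_s(\mu_b)}{2\pi^2}\sum_j\int_{r_j<R}\!dy\,d\phi\,
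\Big\{\mathbf w(\hat k)\ln\frac{R^2z(\phi)}{2\,n_j\cdot\hat k\;z_j}
-\frac{2C_j}{r_j^2}\ln\frac{R^2}{r_j^2}\Big\}\ .\label{dS}
\end{eqnarray}
Here $\ln w=\ln z_1+\ln z_2-\ln(2n_1\cdot n_2)$, $r_j^2=(y-y_j)^2+(\phi-\phi_j)^2$, and
\begin{equation}
\hat k=(\cosh y,\cos\phi,\sin\phi,\sinh y)\ ,\qquad
\mathbf w(\hat k)=-\sum_{i<l}\T_i\cdot\T_l\,
\frac{n_i\cdot n_l}{n_i\cdot\hat k\;n_l\cdot\hat k}\ .
\end{equation}
The integral in Eq.~(\ref{dS}) converges, and it carries the exact $R$ dependence.

We now derive these formulas in five steps. We use the standard leading power separation into
hard, collinear and soft modes, with soft gluons coupled to Wilson lines~\cite{CSS,SCET}. As in
Refs.~\cite{SYY,CSW,Fu2}, Glauber exchange between the two hadrons is not included. It does not
occur in the structure function approximation, so Eq.~(\ref{WVBF}) is unaffected. For
Eq.~(\ref{WGF}) its neglect is an assumption. Glauber exchange is known to break TMD
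factorization at higher orders~\cite{break,CFR}, and the resummation of the resulting rapidity
logarithms is an open problem~\cite{BHNS}.

(i) {\it The measurement factorizes.} Momentum conservation gives
\begin{equation}
-\vqt=\sum_{k\notin{\rm jets}}\vec k_\perp+\tau_1\vec e_1+\tau_2\vec e_2\ .\label{add}
\end{equation}
The last two terms cannot cancel, because $\tau_j\ge0$ and $\Delta<\pi$. Let $\lambda=\qt/Q$. A
cancellation involving a hard parton outside the jets occupies a fraction $O(\lambda^2)$ of phase
space and belongs to $Y$, as in color singlet production. At leading power, therefore, each term
of Eq.~(\ref{add}) is $O(\qt)$.

The energetic partons of jet $j$ then have squared mass $M_j^2\sim\lambda R^2p_j^2$, so they lie
within an angle of order $\sqrt\lambda R$ of the axis. The anti-$k_T$ algorithm merges them and
collects all soft particles with $r_j<R$. Two soft particles merge earlier only if their
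separation is $O(\lambda R)$. Up to power corrections the jet is thus a rigid cone, with
\begin{equation}
m_j^2=M_j^2+2p_j\sum_{{\rm soft}\ k\in j}n_j\cdot k\ .
\end{equation}
Equation~(\ref{add}) is now a sum over modes, and $e^{i\vqt\cdot\vec b}$ is a product. A soft
particle of momentum $k_\perp\hat k$ receives the weight $e^{-k_\perp U}$, where
\begin{equation}
U=\frac b2\,z(\phi)\quad\text{outside the cones},\qquad
U=\frac b2\,z_j\,\frac{2n_j\cdot\hat k}{R^2}\quad\text{in cone }j\ .\label{U}
\end{equation}
This defines a soft matrix $\mathbf S_R$. Radiation along a beam has the usual weight
$e^{-i\vec b\cdot\vec k_\perp}$ and gives the TMD beam function $B$. The energetic partons of a jet
do not reach its boundary. They have the weight $e^{-\sigma M_j^2}$ with $\sigma=bz_j/(2R^2p_j)$,
and give the inclusive jet function. Without any expansion in $R$,
\begin{equation}
W=x_aB_a\,x_bB_b\,{\rm Tr}[\mathbf H\,\mathbf S_R]\,
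\prod_j\widetilde J_j\Big(\ln\frac{\mu_j^2}{z_j\mu^2},\mu\Big)\ .\label{step1}
\end{equation}
The same set of modes appears in transverse thrust~\cite{BG}.

(ii) {\it The jet boundary gives the thrust soft function.} For $R\ll1$ the soft radiation
separates into a wide-angle mode and, for each jet, a mode with $k_\perp\sim1/b$ and
$r_j\sim R$~\cite{CHL,KPSTW}. For $q_\perp$, much harder partons may also lie at $r_j\sim R$ inside
the cone. Each acts as a further Wilson line, which is the origin of the non-global
logarithms~\cite{CSW}. Equation~(\ref{U}) excludes such partons on both sides of the boundary.

Radiation at $r_j\sim R$ therefore sees only two Wilson lines. One runs along $n_j$. By color
conservation the other three combine into one conjugate line, which can be taken along
$\bar n_j=(\cosh y_j,-\vec e_j,\sinh y_j)$. This line can be taken as outgoing, because time-like
collinear radiation does not distinguish incoming from outgoing spectators~\cite{CFR}. In this
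region $z(\phi)\simeq z_j$, $\bar n_j\cdot k\simeq2k_\perp$ and
$n_j\cdot k\simeq k_\perp r_j^2/2$. Define
\begin{equation}
k^+=\frac2R\,n_j\cdot k\ ,\qquad k^-=\frac R2\,\bar n_j\cdot k\ .
\end{equation}
Since $n_j\cdot\bar n_j=2$, these are ordinary light-cone components in a boosted frame. The boost
leaves both Wilson lines unchanged. The cone becomes the hemisphere $k^+<k^-$, and the two cases
of Eq.~(\ref{U}) combine into
\begin{equation}
k_\perp U=\frac{bz_j}{2R}\min(k^+,k^-)\ .\label{key}
\end{equation}
This is the thrust measurement, for any number of particles. Comparison with
Eq.~(\ref{laplace}) gives, to all orders,
\begin{equation}
\mathbf S_R=\big[\mathbf S_0+O(R^2)\big]
\prod_j\widetilde S_j\Big(\ln\frac{\mu_c}{z_j\mu},\mu\Big)\ .\label{step2}
\end{equation}
The wide-angle function $\mathbf S_0$ does not resolve the cones, and weights all radiation by
$e^{-i\vec b\cdot\vec k_\perp}$. Corrections linear in $R$ vanish on integration around the jet
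axis. The boundary now enters only through $\widetilde S_j$, which has a single scale and evolves
multiplicatively. No non-global logarithm of $Qb$ or $R$ remains.

(iii) {\it The wide-angle function for VBF.} We regulate rapidity divergences as in
Ref.~\cite{LNZ}, with the weight $e^{-ix\cdot k}$, $x=(-ib_0/\nu,-\vec b,0)$ and $\nu\to\infty$.
The following use of Lorentz invariance goes back to Refs.~\cite{TEEC,dCEMS}; for a beam-jet
dipole at two loops see Ref.~\cite{Fu3}. The function for a color singlet pair of lines $(i,l)$ is
Lorentz invariant and is unchanged by rescaling $n_i$ or $n_l$. It thus depends only on $\mu$,
$x^2\to-b^2$ and
\begin{equation}
w_{il}=\frac{z_iz_l}{2n_i\cdot n_l}\ ,\qquad z_i=\frac{2i\,x\cdot n_i}{b}\ .
\end{equation}
For the jets $z_i$ tends to the earlier $z_j$, and for the beams it equals $2\mu_b/\nu$. The pair
$(a,b)$ has $w_{ab}=\mu_b^2/\nu^2\to0$, and this limit defines $S_\perp(b,\mu,\nu)$. The limit is the
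same when one line is outgoing~\cite{CM}.

For VBF, $\mathbf S_0$ is the product of the pairs $(a,1)$ and $(b,2)$. The first has
$w_{a1}=\mu_b^2/(\nu\nu_1)$ with $\nu_1=\mu_b\,n_a\cdot n_1/z_1$, which also tends to zero. Since
$\ln S_\perp$ is linear in $\ln\nu$, this pair gives
\begin{equation}
S_\perp(b,\mu,\sqrt{\nu\nu_1})=S_\perp^{1/2}(b,\mu,\nu)\,S_\perp^{1/2}(b,\mu,\mu_b)\,
(\nu_1/\mu_b)^{K}\ .
\end{equation}
The first factor turns $B_a$ into $F_a$ at $\zeta=s$. The last moves $\sqrt\zeta$ to
$\sqrt s\,\nu_1/\mu_b=Q_1^2/(p_1z_1)$, because $Q_1^2=\sqrt s\,p_1\,n_a\cdot n_1$. The other pair is
treated identically. This gives the factors $F_aF_bS_\perp$ in Eq.~(\ref{WVBF}), and $1+\delta$ is
defined as the ratio of $\mathbf S_R$ to its small $R$ limit.

(iv) {\it The one-loop soft matrix.} In $4-2\epsilon$ dimensions, the dipole $(i,l)$ contributes
to $\mathbf S_0$ the amount~\cite{LMP,LNZ}
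\begin{equation}
-\T_i\cdot\T_l\,\frac{\alpha_s}{4\pi}\,\frac{4e^{-\epsilon\gamma_E}\Gamma(1-\epsilon)}{\epsilon^2}
\Big(\frac{w_{il}\mu^2}{\mu_b^2}\Big)^{\epsilon}
{}_2F_1\Big(-\epsilon,-\epsilon;1-\epsilon;1-\frac1{w_{il}}\Big)\ .
\end{equation}
To obtain this, expand $e^{-ix\cdot k}$ in the components transverse to $n_i$ and $n_l$. The
light-cone integrals of the term of degree $2m$ give $\Gamma^2(m-\epsilon)$, and the sum is the
hypergeometric series. At $\mu=\mu_b$ the finite coefficient of $-\T_i\cdot\T_l\,\alpha_s/4\pi$ is
\begin{equation}
2\ln^2w_{il}+\frac{\pi^2}{3}+4\Li\Big(1-\frac1{w_{il}}\Big)
=-\frac{\pi^2}{3}+4\Li(w_{il})+4\ln w_{il}\ln(1-w_{il})\ .
\end{equation}
Only $w_{12}=w$ stays nonzero as $\nu\to\infty$. The constants sum to
$-\frac{\pi^2}{6}\sum_iC_i$, and the terms with $C_a$ and $C_b$ are absorbed into $F_a$ and $F_b$.
This gives the braces in Eq.~(\ref{S}).

To restore the $R$ dependence, we use the one-gluon emission density
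$(\alpha_s/2\pi^2)\,\mathbf w\,dy\,d\phi\,dk_\perp/k_\perp$. The weights of $\mathbf S_R$ and
$\mathbf S_0$ differ only inside the cones, and
\begin{equation}
\int_0^\infty\frac{dk_\perp}{k_\perp}\Big[e^{-k_\perp U}-e^{-k_\perp bz(\phi)/2}\Big]
=\ln\frac{b\,z(\phi)}{2U}\ .
\end{equation}
This is the first term of Eq.~(\ref{dS}). Its small angle limit, in which
$\mathbf w\to2C_j/r_j^2$, is the one-loop integrand of $\widetilde S_j$ up to a scaleless integral.
Subtracting that limit leaves an integrable function, so we may set $\epsilon=0$ and obtain
Eq.~(\ref{dS}).

For VBF, the one-loop $\delta$ follows by setting $-\T_a\cdot\T_1=-\T_b\cdot\T_2=C_F$ and dropping
the other dipoles. In cone 1, write $u=y-y_1$ and $v=\phi-\phi_1$, and let $t_j=\tan(\psi-\phi_j)$.
The dipole $(a,1)$ equals $C_Fe^u/(n_1\cdot\hat k)$, and
\begin{equation}
2n_1\cdot\hat k=r_1^2\Big[1+\frac{u^2-v^2}{12}+\dots\Big]\ ,\qquad
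\ln\frac{z(\phi)}{z_1}=t_1v-\frac{1+t_1^2}{2}v^2+\dots\ .
\end{equation}
With $\int du\,dv\ln(R^2/r_1^2)=\pi R^2$, its subtracted integral is $-C_F\pi R^2t_1^2/2$. The
dipole $(b,2)$ is smooth in this cone and gives $C_F\pi R^2e^{y_2-y_1}/(n_1\cdot n_2)$. Adding
cone 2,
\begin{equation}
\delta=\frac{\alpha_sC_F}{4\pi}R^2\Big[\frac{4e^{y_2-y_1}}{n_1\cdot n_2}-t_1^2-t_2^2\Big]
+O(\alpha_sR^4,\alpha_s^2R^2)\ .\label{delta}
\end{equation}
The higher orders can contain $\ln R$. They contain no $\ln(Qb)$, since $\delta$ is a purely soft
quantity without rapidity divergences.

(v) {\it Evolution.} We set $\mu=\mu_b$ in Eqs.~(\ref{step1}) and (\ref{step2}). We then integrate
the last line of Eq.~(\ref{RG}), starting from $\mu_j$ for $\widetilde J_j$ and from $\mu_c$ for
$\widetilde S_j$. The terms proportional to $\ln z_j$ give $z_j^{-\eta_j}$, and the rest give
$e^{-S_j^{\rm Sud}}$. Together with the evolution of the hard factor, this completes the
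derivation of Eqs.~(\ref{WVBF})--(\ref{sud}).

{\it Analysis.}
The formulas are singular at $z_j=0$, where $\vec b$ is perpendicular to a jet. The integral over
real $\psi$ converges absolutely only for exponents below one, as in other small $R$
resummations~\cite{CSW}. Equation~(\ref{delta}) also shows that the expansion in $R$ fails near
these points. Condition~(\ref{domain}) resolves both difficulties.

The weights in Eq.~(\ref{U}) make the functions above analytic in $z$ for ${\rm Re}\,z>0$. Let
$\bar\phi$ bisect the two jet azimuths, and deform $\psi\to\psi+i\chi$ with
$\chi=\chi_0\sin(\psi-\bar\phi)$ and $\chi_0>0$. Then
\begin{equation}
z(\phi)=2i\cos(\psi-\phi)\cosh\chi+2\sin(\psi-\phi)\sinh\chi\ .
\end{equation}
This is real only at $\psi=\phi\pm\pi/2$, where it equals $2\sinh[\chi_0\cos(\phi-\bar\phi)]$. For
every $\phi$ in either cone we have $|\phi-\bar\phi|\le\Delta/2+R<\pi/2$, so this value is
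positive. Hence $z(\phi)$ avoids the origin and the negative axis. The branch point $w=1$ of
Eq.~(\ref{S}) is also avoided if $\chi_0$ is not too large, since for real $\psi$
\begin{equation}
w=-\frac{\cos\Delta+\cos(2\psi-2\bar\phi)}{\cosh(y_1-y_2)-\cos\Delta}<1\ .
\end{equation}
At fixed jet directions, $\ln z_j$ is bounded on the new contour independently of $Qb$ and $R$.
This justifies counting it as $O(1)$ and expanding in $R$. For $\Delta=\pi$ the contour would be
pinched.

The azimuthal average, denoted by $\langle\cdots\rangle$, has a closed form. With
$\eta=\eta_1+\eta_2$,
\begin{equation}
{\cal A}(\eta_1,\eta_2)=\big\langle z_1^{-\eta_1}z_2^{-\eta_2}\big\rangle
=\frac{2^{-\eta}\sqrt\pi}{\Gamma(1-\frac\eta2)\,\Gamma(\frac{1+\eta}{2})}\;
{}_2F_1\Big(\eta_1,\eta_2;\frac{1+\eta}{2};\sin^2\frac\Delta2\Big)\ .\label{A}
\end{equation}
To prove this, first take $\eta_j>0$ and $\eta<1$. A Feynman parameter $\xi$, with normalized
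weight proportional to $\xi^{\eta_1-1}(1-\xi)^{\eta_2-1}$, combines the two factors into
$(2i\,\vec b\cdot\vec E/b+0^+)^{-\eta}$. Here $\vec E=\xi\vec e_1+(1-\xi)\vec e_2$. The azimuthal
average is $|\vec E|^{-\eta}\cos(\pi\eta/2)\langle|2\cos\psi|^{-\eta}\rangle$, which is
$|\vec E|^{-\eta}$ times the prefactor in Eq.~(\ref{A}). Now expand
$|\vec E|^{-\eta}=[1-4\xi(1-\xi)\sin^2\frac\Delta2]^{-\eta/2}$ and integrate over $\xi$. In
Pochhammer notation, the coefficient of $\sin^{2m}\frac\Delta2$ is
\begin{equation}
\frac{4^m(\eta/2)_m}{m!}\,\frac{(\eta_1)_m(\eta_2)_m}{(\eta)_{2m}}
=\frac{(\eta_1)_m(\eta_2)_m}{m!\,(\frac{1+\eta}{2})_m}\ ,
\end{equation}
as required. On the deformed contour both sides of Eq.~(\ref{A}) are entire in $\eta_1$ and
$\eta_2$, so it holds for all exponents.

The resummed part of $d\sigma/(d\Phi\,d\qt^2)$ is $\frac12\int b\,db\,J_0(b\qt)\langle W\rangle$.
For VBF, $\langle W\rangle$ follows from Eq.~(\ref{WVBF}) by replacing $-\ln z_j$ in
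$\widetilde J_j$ and $\widetilde S_j$ by $\partial/\partial\eta_j$. These derivatives act on
${\cal A}(\eta_1+K,\eta_2+K)$, where the shift by $K$ comes from $\zeta_j$. Equation~(\ref{delta})
is included in the same way, since $t_j^2=-1-4/z_j^2$.

We make two checks. The first is scale invariance to all orders. Let $\ell=\ln(p_jz_j/\mu_b)$. For
one VBF quark line at arbitrary $\mu$, Eq.~(\ref{RG}) gives
\begin{equation}
\frac{d\ln(|{\cal C}|^2FS_\perp^{1/2})}{d\ln\mu}=2\Gamma\ell+2\gamma+\gamma^S\ ,\qquad
\frac{d\ln(\widetilde J\widetilde S)}{d\ln\mu}=-2\Gamma\ell-2\gamma^J-2\gamma^S\ .
\end{equation}
The sum vanishes because $\gamma^S=2\gamma-2\gamma^J$.

The second check is a comparison with Ref.~\cite{SYY} at one loop and small $R$, including the
constants. We use units of $\alpha_sC_F/4\pi$, with $L_Q=\ln(Q_j^2/\mu_b^2)$,
$L_p=\ln(p_j^2/\mu_b^2)$ and $L_R=L_p+\ln R^2$. The factor $|{\cal C}|^2$ contributes
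$-2L_Q^2+6L_Q-16+\pi^2/3$. The factor $S_\perp^{1/2}$ and the $\delta(1-x)$ term of ${\cal I}$
contribute $-\pi^2/6$ each. We omit the regular part of ${\cal I}$, which is the same for $\qt$ and
$q_\perp$. Adding Eq.~(\ref{oneloop}), with $L=L_R-\ell$ in $\widetilde J$ and $L=L_R/2-\ell$ in
$\widetilde S$, each quark line gives
\begin{equation}
W^{(1)}=-2L_Q^2+6L_Q+4L_R\ell-6\ell^2-3L_R+3\ell-9-\frac{5\pi^2}{3}\ .
\end{equation}

At this order $\qt$ differs from $q_\perp$ only when a quark and a gluon form one jet. This
difference is finite, and can be computed directly from the splitting function. If the gluon has
momentum fraction $\xi$ and the squared opening angle is $\rho R^2$, then
$\tau_j=\xi(1-\xi)\rho\,p_j$. With $N=bz_jp_j/2=e^{\ell-\gamma_E}$, the difference is
\begin{equation}
D=2\int_0^1d\xi\Big(\frac2\xi-2+\xi\Big)\int_0^1\frac{d\rho}{\rho}
\Big[e^{-N\xi(1-\xi)\rho}-1\Big]\ \longrightarrow\ -2\ell^2+3\ell-6+\frac{\pi^2}{3}
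\end{equation}
at large $|N|$. The term $2/\xi$ gives $-2\ell^2+\pi^2/3$, and the rest gives $3\ell-6$.
Equation~(\ref{A}) implies $\langle\ell\rangle=L_p/2$ and $\langle\ell^2\rangle=L_p^2/4-\pi^2/6$.
Our prediction for the unmodified $q_\perp$ is therefore
\begin{equation}
\langle W^{(1)}-D\rangle=-2L_Q^2+6L_Q+L_p^2+2L_p\ln R^2-3L_R-3-\frac{4\pi^2}{3}\ .
\end{equation}
Summed over the two lines, this agrees term by term with Eq.~(6) of Ref.~\cite{SYY}, evaluated at
$|\hat t_j|=Q_j^2$ and at $\hat\mu=\mu_b$, where the Sudakov factor of that paper equals one.

The derivation also gives the unmodified $\vec q_\perp$ jointly with the two jet masses. Use the
weight $\exp(i\vec q_\perp\cdot\vec b-\frac b2\sum_jz_j'\tau_j)$, with independent Laplace variables
$z'_j$. In steps (i) and (ii) this replaces $z_j$ by $z'_j$ inside the cones and changes nothing
else. Up to $O(R^2)$, Eqs.~(\ref{WVBF}) and (\ref{WGF}) then hold with
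\begin{equation}
{\cal J}_j\to\widetilde J_j(-\ln z'_j,\mu_j)\,
\widetilde S_j^{\rm hemi}(-\ln z_j',-\ln z_j,\mu_c)\,
(z_j')^{-\eta_j}\Big(\frac{z_j'}{z_j}\Big)^{\eta_j^c}e^{-S_j^{\rm Sud}}\ ,
\end{equation}
where $\eta_j^c=2\int_{\mu_c}^{\mu_b}\Gamma_j\,d\mu/\mu$. The hemisphere soft function
$\widetilde S^{\rm hemi}(L_1,L_2,\mu)$ has a separate Laplace variable for each hemisphere. Its
anomalous dimension is $2\Gamma(L_1+L_2)-2\gamma^S$, and it is known at two loops~\cite{hemi}.
For $m_j^2\sim R^2p_jq_\perp$ this resums $q_\perp$ at N$^3$LL in VBF and at NNLL in GF. Integrating
over all jet masses makes $\ln(z_j'/z_j)$ large and restores the non-global logarithms. We do not
claim higher accuracy for that mass-integrated spectrum.

Finally, $\qt$ remains sensitive to the production mechanism. At fixed coupling and fixed $R$, the
double logarithms in Eqs.~(\ref{sud}) and (\ref{V}) combine to
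\begin{equation}
\ln W\simeq-\frac{\alpha_s}{4\pi}\Big[C_a+C_b+\frac{C_1+C_2}{2}\Big]\ln^2\frac{Q^2}{\mu_b^2}\ .
\end{equation}
For $q_\perp$ only $C_a+C_b$ appears~\cite{SYY}. The difference between the leading exponents of
$gg\to Hgg$ and $qq\to Hqq$ is thus larger by a factor $3/2$.

{\it Summary.}
Subtracting $m_J^2/(R^2P_{J\perp})$ from each jet transverse momentum makes the total transverse
momentum of the Higgs boson plus two jet system a global observable. Its VBF distribution is a
product of functions known to three loops, which gives N$^3$LL$'$ accuracy in the structure
function approximation, up to $O(\alpha_s^2R^2)$ terms without $\ln(Qb)$. Its GF distribution is
obtained at NNLL with full color and $R$ dependence, if Glauber exchange is neglected. The results
are analytic and hold in the region~(\ref{domain}). They do not resum high energy logarithms at
very large rapidity separation. We have not evaluated them numerically. A comparison with LHC data
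will need the $Y$ term and a non-perturbative model for large $b$, where $R\mu_b$ approaches
$\Lambda_{\rm QCD}$.

\end{document}
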